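# Coloring One-Sided Expanders with Perfect Completeness

Claude

*Autonomous unpublished manuscript*

## Abstract

Buhai, Hua, Steurer, and Vári-Kakas classified coloring problems on one-sided spectral expanders by a $k\times k$ model matrix, and found for each model the largest fraction of vertices that can be colored efficiently. Their lower bounds concern graphs that are only almost colorable, and they predicted that hardness persists for exactly 3-colorable graphs. We prove their whole classification for exactly colorable graphs, assuming only P ≠ NP. In particular, for every $\varepsilon>0$, it is NP-hard to color a $\frac12+\varepsilon$ fraction of a 3-colorable $\varepsilon$-one-sided expander with any constant number of colors. It is also NP-hard to find an independent set of density $\varepsilon$ in a 4-colorable one.

We also give algorithms for large values of the second eigenvalue $\lambda$. We find linear-size independent sets in 3-colorable graphs for every $\lambda<\frac14$, where $\lambda<\frac1{200}$ was needed before, and we show that this task is NP-hard for $\lambda>\frac{\sqrt3}2$. For every $\lambda\in[\frac14,1)$ we approximate VERTEX COVER within $1+\sqrt\lambda+\varepsilon$.

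## 1 Introduction

A regular graph is a *$\lambda$-one-sided expander* if the second largest eigenvalue of its normalized adjacency matrix is at most $\lambda$. Bafna, Hsieh, and Kothari [BHK25] found linear-size independent sets in 3-colorable one-sided expanders with $\lambda\le10^{-4}$. Buhai, Hua, Steurer, and Vári-Kakas [BHSV25] then determined how much of such a graph can be colored as $\lambda\to0$, for any number of colors. Independently, Hsieh [Hsi25] colored almost half of any regular 3-colorable graph that has few significant positive eigenvalues.

**Almost colorable vs colorable.** The lower bounds matching these algorithms assume the Unique Games Conjecture, and their instances become colorable only after some vertices are deleted. The recent proof of the conjecture [OAI26b] removes the assumption but not the deletions.

For general 3-colorable graphs, it is now known to be NP-hard to color with constantly many colors [FMW26], and even to find a linear-size independent set [OAI26a]. With a reduction from [BHK25], the latter result gives hardness for exactly 6-colorable expanders. For three colors, David and Feige [DF16] showed that coloring *all* vertices of an expander is NP-hard, but the hard part of their instances is a small fraction of the graph. The case of a constant fraction was left as a prediction in [BHSV25].

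### Results

**The dichotomy for exact colorings.** A *model* $M$ prescribes the probability that a random neighbor of a vertex of color $a$ has color $b$. Each model has a value $p(M)\in[0,1]$, defined in Section 3, which equals $1$ exactly when $M$ has no repeated rows. The algorithm of [BHSV25, Theorem 7.1] colors a $p(M)-\varepsilon$ fraction of any sufficiently good one-sided expander that has a coloring sufficiently close to $M$. We show that a proper coloring of all vertices does not let any algorithm do better.

**Theorem 1.1** (Dichotomy with perfect completeness, see Theorem 7.1 for full version). *For every model $M$, every $\varepsilon>0$ and every integer $C$, the following is NP-hard. Given an $\varepsilon$-one-sided expander that has a proper coloring of all its vertices with transition probabilities $\varepsilon$-close to $M$, find $C$ independent sets that cover more than a $p(M)+\varepsilon$ fraction of the vertices.*

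**Corollary 1.2** (Three and four colors). *For every $\varepsilon>0$, it is NP-hard to color, with any constant number of colors,*

1. *a $\frac12+\varepsilon$ fraction of a 3-colorable $\varepsilon$-one-sided expander;*
2. *an $\varepsilon$ fraction of a 4-colorable $\varepsilon$-one-sided expander;*
3. *a $\frac23+\varepsilon$ fraction of a regular graph that has two eigenvalues above $\varepsilon$ and a proper 3-coloring with classes of density $\frac13\pm\varepsilon$. With three eigenvalues above $\varepsilon$, the same holds for a $\frac12+\varepsilon$ fraction.*

Item 1 is the prediction of [BHSV25], and it matches the algorithms of [BHSV25, Hsi25]. Item 2 lowers six colors to the optimal four. Item 3 improves the bound $\frac79$ of [BHSV25, Theorem 8.6], which was for almost colorable graphs.

**Algorithms for large second eigenvalue.**

**Theorem 1.3** (Independent sets and vertex covers, see Theorem 4.1 for full version). *In $\lambda$-one-sided expanders, one can in polynomial time*

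1. *find an independent set of density $(\frac14-\lambda)/20$, if $0\le\lambda<\frac14$ and there is one of density $\frac13$;*
2. *approximate VERTEX COVER within $1+\sqrt\lambda+\varepsilon$, if $\frac14\le\lambda<1$, for any fixed $\varepsilon>0$.*

Both statements also hold with a bounded number of eigenvalues above $\lambda$. Item 1 covers all 3-colorable graphs, for which the best previous range was $\lambda<\frac1{200}$ [Hsi25].

Item 2 gives ratio $\frac32+\varepsilon$ at $\lambda=\frac14$. In comparison, [BHSV25] state the ratio $1.6667$ for an unspecified small $\lambda$, and the independent set theorem of [Hsi25] implies a ratio tending to $\frac43$ as $\lambda\to0$. For independent sets of density $\frac12-\gamma$, we get linear size whenever $\lambda<(\frac{1-2\gamma}{1+2\gamma})^2\approx1-8\gamma$ and $\gamma\le\frac16$. The condition in [BHK25] is $\lambda\le1-40\gamma$.

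Some bound on $\lambda$ is necessary in item 1.

**Theorem 1.4** (A constant spectral gap is not enough, see Theorem 7.2 for full version). *For every $\varepsilon>0$, it is NP-hard to find an independent set of density $\varepsilon$ in a 3-colorable $(\frac{\sqrt3}2+\varepsilon)$-one-sided expander.*

**What remains open.** We do not determine the threshold between $\frac14$ and $\frac{\sqrt3}2$. Also, $\varepsilon$ is a constant in Theorem 1.1, whereas the almost colorable instances of [BHSV25] have $\lambda=o(1)$.

## 2 Techniques

**Why deletions were needed.** For three colors, the reduction of [BHSV25] joins a hard graph $H$, colored mostly with $2$ and $3$, to an independent set of color $1$. If $H$ were bipartite it would be easy, so a few of its vertices need color $1$. Their neighbors of color $1$ must then be recolored. This is possible only if each such neighbor sees just one of the colors $2,3$. The reduction has to arrange this coincidence without knowing the coloring, and while keeping the graph an expander.

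**Expansion from locality.** We fix an expander $\Gamma$ of constant size and place an independent random vertex of the hard graph $G$ at each vertex of $\Gamma$. A vertex of our instance is essentially a vertex $v$ of $\Gamma$ together with the vertices of $G$ placed near $v$. A random walk soon forgets each of them, so the instance expands about as well as $\Gamma$. Edges of tiny weight move the vertex of $G$ placed at $v$ itself, and they create the hardness. It then suffices to color $\Gamma$ by a local rule, as in the theory of factors of i.i.d. (see, e.g., [RV17]).

**Moving the cut.** We take $G$ to have a hidden map to the circle that sends adjacent vertices to nearly antipodal points. Cutting the circle anywhere gives a 3-coloring in which the third color appears only at the cut. We let the colors near $v$ depend on rapidly growing multiples of the phase at $v$. As this phase crosses a short arc, those colors run through all patterns, and we cut at the pattern we need.

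The hardness of such graphs $G$ comes from the argument of [OAI26a], with its constant $\frac18$ made arbitrarily small. Appendix A gives the proof.

**Two kernels.** Our algorithm is global correlation rounding [BRS11, RT12], as in [Hsi25]. Squaring covariances turns negative correlation along edges into positive eigenvalues, an idea used in both [BHSV25] and [Hsi25]. We add the unsquared covariances with weights that change sign, and tune both sets of weights.

The value $\frac14$ is the limit of this analysis. The tensor power $K_3^{\otimes R}$ has second eigenvalue $\frac14$. The uniform distribution on its independent sets $\{x:x_i=c\}$ has all marginals $\frac13$, and its average squared covariance tends to $0$.

## 3 Definitions and notation

Graphs are simple. Multigraphs may have parallel edges but no loops. We write $\lambda_2$ for the second largest eigenvalue, and $\operatorname{rank}_{>\lambda}(G)$ for the number of eigenvalues above $\lambda$ of the normalized adjacency matrix. Constant-degree regular graphs of unbounded size with all nontrivial eigenvalues in $[-\varepsilon,\varepsilon]$ exist for every $\varepsilon>0$, and the degree can be taken even [HLW06].

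**Definition 3.1** (Models, after [BHSV25]). A *model* is a row stochastic $k\times k$ matrix $M$ with zero diagonal and $\lambda_2(M)\le0$ that is reversible with respect to a positive distribution $\pi$. Its *groups* $S_1,S_2,\dots$ are the classes of colors with equal rows. Let $a_i^*$ maximize $\pi$ on $S_i$, and put
$$p_i=\max\{0,\,2\pi_{a_i^*}-\pi(S_i)\},\qquad p(M)=\sum_ip_i .$$

**Definition 3.2** (Circular colorings). Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\|y\|$ be the distance from $y\in\mathbb T$ to $0$. Phases $y,y'$ are *$\delta$-antipodal* if $\|y-y'-\frac12\|\le\delta$. A *$\delta$-circular coloring* maps the vertices to $\mathbb T$ so that the ends of every edge are $\delta$-antipodal.

## 4 Finding independent sets and vertex covers

**Theorem 4.1** (Result for independent sets). *Let $\tau\in[\frac12,1)$, $0\le\lambda\le\tau^2$ and $\varepsilon>0$. Let $G$ be a regular $n$-vertex graph with $\operatorname{rank}_{>\lambda}(G)\le r$ whose largest independent set has density $\alpha$. In time $n^{O(r/\varepsilon^2)}$ one can find an independent set whose density $\beta$ satisfies*
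$$\beta\ \ge\ (1+\tau)\alpha-\tau+\tfrac23(\tau^2-\lambda)(\alpha-\beta)^2-\varepsilon .$$

We use the standard output of the sum-of-squares relaxation after conditioning. As usual, we ignore exponentially small numerical errors.

**Fact 4.2** (Global correlation rounding [BRS11, RT12]). *Given $G$, $\alpha$ and $\ell$, one can compute in time $n^{O(\ell)}$ numbers $p_u\in[0,1]$ and a matrix $\Sigma\succeq0$ such that:*

- *$\mathbb E_u\,p_u\ge\alpha$ and $\Sigma_{uu}=p_u(1-p_u)$;*
- *$p_u+p_w\le1$ and $\Sigma_{uw}=-p_up_w$ for every edge $uw$;*
- *$\mathbb E_{u,w}\Sigma_{uw}^2\le O(1/\ell)$ for independent uniform $u,w$.*

We can try all values of $\alpha$, so we treat it as known.

Put $p_0=\tau/(1+\tau)$ and $Y=(1-\tau)/(2\tau)$. For $p\in[0,\frac12]$ let
$$x=\frac p{p_0}-1\in[-1,Y],\qquad t=\frac p{1-p}=\frac{\tau(1+x)}{1-\tau x}.$$
Define
$$(\Phi,\Psi)=\begin{cases}\big((1+x)^2,\ 2x(1+x)\big)&x\le0,\\ \big(1+\min\{2x,\tfrac45\},\ \min\{2x,\tfrac45\}\big)&x\ge0,\end{cases}\qquad Q=\frac{\Phi^2}{t^2}+\frac{\Psi^2}t,$$
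with $Q=0$ at $p=0$. Primes denote the same quantities at a second point $p'$.

**Lemma 4.3** (Edge inequality). *For all $p,p'\in[0,\frac12]$,*
$$2(\Phi\Phi'-\Psi\Psi')-\tau^2(Q+Q')\ \ge\ 2(1+\tau)(x+x').\tag{1}$$
*Moreover, $4p^2\le Q\le2(1+\tau)/\tau^2$.*

*Proof.* Let $U=\Phi+\Psi-1$, $W=\Phi-\Psi-1$ and $s(x)=2\Phi-1-\tau^2Q-2(1+\tau)x$. The left side of (1) minus the right side equals $s(x)+s(x')+UW'+WU'$. Expanding the definitions gives
$$s(-z)=(1-\tau^2)z^2+2\tau(1-\tau)z^3+3\tau^2z^4\qquad(0\le z\le1),$$
$$s(y)=\frac{(1+\tau)\,y^2(1-\tau+2y)}{(1+y)^2}\qquad(0\le y\le\min\{Y,\tfrac25\}).$$
For $x\le0$ we have $U=x(4+3x)\le0$ and $W=-x^2\le0$. For $x\ge0$ we have $U=2\Psi$ and $W=0$. So (1) holds when $x,x'\le0$. The other cases follow from
$$s(-z)+s(y)\ \ge\ 2z^2\min\{2y,\tfrac45\}\qquad(0\le z\le1,\ 0\le y\le Y),\tag{2}$$
since (2) with $z=0$ also gives $s(y)\ge0$.

*Case $y\le\frac25$.* Let $b(y)=4y-(1-\tau^2)$. Since $s(-z)\ge(1-\tau^2)z^2+\tau(2+\tau)z^4$, it suffices to show $b^2\le4\tau(2+\tau)s(y)$ wherever $b>0$. There, $b^2/y^3$ increases up to $y=\frac34(1-\tau^2)$, which exceeds $Y$, while $s(y)/y^3$ decreases. So we need only check $y=\min\{Y,\frac25\}$.

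- If $\tau\ge\frac59$, this point is $Y$. Here $b=(1-\tau)^2(2+\tau)/\tau$ and $s=(1-\tau)^3/\tau$. The condition becomes $5\tau^2+\tau\ge2$, which holds.
- If $\tau\le\frac59$, this point is $\frac25$. Here $s=\frac4{49}(1+\tau)(\frac95-\tau)\ge0.15$. Also $b^2=(0.6+\tau^2)^2\le0.6\,\tau(2+\tau)$, because the difference is convex in $\tau$ and negative at $\frac12$ and $\frac59$.

*Case $y>\frac25$.* Now $\tau<\frac59$. The function $s$ is concave on $[\frac25,Y]$, since $1/t$ is positive and convex. We have $s(\frac25)\ge0.15$. The value $s(Y)=2.6-1/\tau+\tau-3.88\tau^2$ is concave in $\tau$ and is at least $0.13$ at $\frac12$ and $\frac59$. Hence
$$s(-z)+s(y)\ge0.13+0.69z^2+0.49z^3+0.75z^4 .$$
By AM–GM, $0.084+0.75z^4\ge0.5z^2$ and $0.046+0.49z^3\ge0.42z^2$. So the sum is at least $1.6z^2$, which proves (2).

Finally we bound $Q$. For $x\ge0$ we have $\Phi/t\ge1\ge2p$, and (1) with $p'=0$ gives the upper bound. For $x\le0$, let $q=(1+x)(1-\tau x)\in[0,1]$. Then $\Phi/t=q/\tau\ge p/p_0\ge2p$. Also $\tau^2Q=q^2+4\tau x^2q\le1+2\tau$, since $x^2q\le\frac8{27}$. ∎

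*Proof of Theorem 4.1.* Apply Fact 4.2 with $\ell=O(r/\varepsilon^2)$, and output the independent set $I=\{u:p_u>\frac12\}$.

For $u\notin I$, define $x_u,\Phi_u,\Psi_u,Q_u$ from $p_u$ as above. For $u\in I$, put $\Phi_u=\Psi_u=Q_u=0$ and $x_u=p_u/p_0-1-1/\tau$. Then (1) holds on every edge $uw$. Indeed, if $u\in I$, then $w\notin I$ and $x_u+x_w\le-1$, so the upper bound on $Q_w$ suffices.

Let $g_u=\Phi_u/p_u^2$ and $h_u=\Psi_u/p_u$, both taken to be $0$ if $p_u=0$. These weights are bounded by $17$ in absolute value. The matrix
$$\mathcal K_{uw}=g_ug_w\Sigma_{uw}^2+h_uh_w\Sigma_{uw}$$
is positive semidefinite by the Schur product theorem. It equals $Q_u$ on the diagonal and $\Phi_u\Phi_w-\Psi_u\Psi_w$ on edges, and $|\mathcal K_{uw}|\le O(|\Sigma_{uw}|)$.

The normalized adjacency matrix is at most $\lambda\,\mathrm{Id}+\Pi$ for a projector $\Pi$ of rank at most $r$. Therefore
$$\mathbb E_{uw\sim G}\,\mathcal K_{uw}\le\lambda\,\mathbb E_uQ_u+\big(r\,\mathbb E_{u,w}\mathcal K_{uw}^2\big)^{1/2}\le\lambda\,\mathbb E_uQ_u+\varepsilon .$$
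Averaging (1) over the edges gives $2(1+\tau)\,\mathbb E x_u\le\varepsilon-(\tau^2-\lambda)\,\mathbb EQ_u$. On the other hand,
$$\tau\,\mathbb Ex_u\ge(1+\tau)\alpha-\tau-\beta,\qquad \mathbb EQ_u\ge4\big(\mathbb E\,p_u\mathbf 1_{u\notin I}\big)^2\ge4(\alpha-\beta)^2 .$$
The theorem follows because $\frac16\le\frac\tau{2(1+\tau)}\le1$. ∎

*Proof of Theorem 1.3.* For item 1, take $\tau=\frac12$ and $\varepsilon=\gamma/100$, where $\gamma=\frac14-\lambda$. If $\beta<\gamma/20$, then $(\alpha-\beta)^2\ge0.1$, and Theorem 4.1 gives $\beta>\gamma/20$, a contradiction.

For item 2, take $\tau=\sqrt\lambda$. Then $1-\beta\le(1+\tau)(1-\alpha)+\varepsilon$, and $1-\alpha\ge\frac12$ in a regular graph. Rescale $\varepsilon$. ∎

## 5 Lifting local rules to expanders

This section turns a coloring rule on a constant-size expander into a reduction.

**Definition 5.1** (Host). A *host* consists of:

- a symmetric stochastic rational matrix $\Gamma$ with zero diagonal on a finite set $X$;
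- a nonempty finite set $J$ of *coordinates*, and a *view* $B_v\subseteq J$ for each $v\in X$;
- a partition of $X$ into *free* and *frozen* vertices, and an *own coordinate* $j_v\in B_v$ for each free $v$.

The host is *$\varepsilon$-spread* if every coordinate lies in at most $\varepsilon|X|$ views.

**Definition 5.2** (Local rule). A *$\delta$-local rule* is a family of maps $c_v:\mathbb T^J\to[k]$, where $c_v$ depends only on the coordinates in $B_v$, such that:

- **(L1)** if $\Gamma(v,w)>0$, then $c_v(y)\ne c_w(y)$ for all $y$;
- **(L2)** if $v$ is free, and $y,y'$ differ only at $j_v$ and are $\delta$-antipodal there, then $c_v(y)\ne c_v(y')$;
- **(L3)** if $v$ is frozen, then $c_v$ omits some color.

**Lemma 5.3** (Lifting). *Fix an $\varepsilon$-spread host with $\lambda_2(\Gamma)\le\lambda$, where $\lambda\ge0$, and a $\delta$-local rule for it. Let $\varphi$ be the fraction of frozen vertices. There is a polynomial-time map from regular multigraphs $G$ on at least $\varepsilon^{-2}$ vertices to $(\lambda+2\varepsilon)$-one-sided expanders $G^*$ with the following properties.*

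1. *If $G$ has a $\delta$-circular coloring $\chi$, then $G^*$ has a proper $k$-coloring. The colors on a random edge are within total variation distance $2\varepsilon$ of $(c_v(y),c_w(y))$. Here $v$ is uniform, $w\sim\Gamma(v,\cdot)$, and the $y_j$ are the values of $\chi$ at independent uniform vertices.*
2. *If all independent sets of $G$ have density at most $\eta$, then any $C$ independent sets of $G^*$ cover at most a $\varphi+\varepsilon+C(\eta+\varepsilon)$ fraction of its vertices.*

*Proof.* Let $\Omega=V(G)$ and $R=|\Omega|^{|J|}$. We first build a weighted graph and then make it simple.

**The expander edges.** Define a walk $P_0$ on $X\times\Omega^J$. From $(v,\omega)$, choose $w\sim\Gamma(v,\cdot)$, keep $\omega$ on $B_v\cap B_w$, and resample its other coordinates uniformly. The matrix $P_0$ is symmetric and stochastic.

Functions on $\Omega^J$ decompose orthogonally into spaces $\mathcal H_S$ for $S\subseteq J$, where $\mathcal H_S$ is spanned by products of mean-zero functions of the coordinates in $S$. Resampling outside a set $B$ is the identity on $\mathcal H_S$ if $S\subseteq B$, and zero otherwise. So on $\mathbb R^X\otimes\mathcal H_S$, the walk acts as the restriction of $\Gamma$ to $\{v:S\subseteq B_v\}$, padded with zeros.

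For $S=\emptyset$ this is $\Gamma$. For $S\ne\emptyset$ the set has density at most $\varepsilon$, so every $f$ supported on it satisfies
$$f^\top\Gamma f\le\frac{(\sum_vf_v)^2}{|X|}+\lambda\|f\|_2^2\le(\lambda+\varepsilon)\|f\|_2^2 .$$
Hence $\lambda_2(P_0)\le\lambda+\varepsilon$.

**The hard edges.** Define $P_1$ as follows. On the points $(v,\omega)$ with $v$ free, it is $1/R$ times the random walk of $G$ in coordinate $j_v$. For each frozen $v$, add one new point $v^\circ$, joined to every $(v,\omega)$ with weight $1/R$.

Then $P=(1-1/R)P_0+P_1$ is symmetric and stochastic, with zero diagonal. Since $\|P_1\|\le R^{-1/2}\le\varepsilon$, we get $\lambda_2(P)\le\lambda+2\varepsilon$.

**Removing the weights.** The entries of $P$ have a common denominator $d$ of polynomial size. Choose a prime $q\ge\max\{d,\varepsilon^{-2}\}$ of polynomial size. Replace each point $x$ by a *cloud* $\{x\}\times\mathbb F_q^2$. Join $(x,\xi)$ to $(x',\xi')$ when
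$$\xi_2+\xi_2'-\xi_1\xi_1'\in\{0,1,\dots,dP(x,x')-1\}.$$
This defines a simple $dq$-regular graph $G^*$.

For a single value of the left side, the relation has a symmetric $q$-regular matrix $Z$. Its square is $q\,\mathrm{Id}$, plus the all-ones matrix, minus the positive semidefinite matrix $\mathbf 1[\xi_1=\xi_1']$. So $Z$ has norm at most $\sqrt q$ on mean-zero vectors. This has two consequences:

- The walk on $G^*$ acts as $P$ on functions constant on clouds, and has norm at most $q^{-1/2}\le\varepsilon$ on their orthogonal complement. So $\lambda_2(G^*)\le\lambda+2\varepsilon$.
- By the expander mixing lemma, two subsets of density above $\varepsilon$ in adjacent clouds are joined by an edge.

**Completeness.** Color the cloud of $(v,\omega)$ with $c_v(\chi\circ\omega)$, and the cloud of $v^\circ$ with a color that $c_v$ omits. The edges from $P_1$ are properly colored by (L2) and (L3).

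For an edge $(v,\omega)(w,\omega')$ from $P_0$, the restrictions $\omega|_{B_v}$ and $\omega'|_{B_w}$ have a common extension, so (L1) applies. For a random such edge, they are distributed as the restrictions of one uniform element of $\Omega^J$. These edges carry at least $1-2/R$ of the weight. This proves item 1.

**Soundness.** The points with $v$ free are partitioned into copies of $G$. In each copy, the clouds in which a given independent set has density above $\varepsilon$ form an independent set of $G$. So the given set contains at most an $\eta+\varepsilon$ fraction of the vertices in these clouds. The other clouds make up at most a $\varphi+\varepsilon$ fraction of $G^*$. ∎

## 6 Staggering the cuts

The next lemma lets each coordinate use a third color only when all coordinates near it have a prescribed color.

**Lemma 6.1** (Staggered cuts). *Let $J$ be the vertex set of a finite graph with neighborhoods $N(j)$. Let $K\ge16$ be even, and put $\delta=K^{-|J|-2}$. For each $y\in\mathbb T^J$, one can give each $j$ a state, called first, second or exceptional, and declare some $j$ critical, so that the following hold.*

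- **(P0)** *The state of $j$, and whether $j$ is critical, depend only on the coordinates within distance $2$ of $j$. Exceptional coordinates are critical.*
- **(P1)** *If $y,y'$ differ only at $j$ and are $\delta$-antipodal there, then $j$ has different states at $y$ and $y'$. If moreover $j$ is first and not critical at $y$, then it is second at $y'$.*
- **(P2)** *If $j$ is critical, then every $i\in N(j)$ is first and not critical.*
- **(P3)** *Suppose the $y_j$ are independent, with laws invariant under adding $1/K$. Then there are independent fair coins $\xi_j\in\{\text{first},\text{second}\}$ such that, for each $j$, the state of $j$ differs from $\xi_j$ with probability at most $10/K$.*

*Proof.* Assign the numbers $K,K^2,\dots,K^{|J|}$ bijectively to the coordinates, calling them $n_j$. Put
$$\theta_j(y)=y_j+n_j\sum_{i\in N(j)}y_i\ \in\mathbb T .$$

Fix $j$ and all coordinates other than $y_j$. As functions of $y_j$, we have $\theta_j=y_j+\text{const}$, and $\theta_i=n_iy_j+\text{const}$ for $i\in N(j)$. Start at the value of $y_j$ where $\theta_j=0$. Go through the $i\in N(j)$ in increasing order of $n_i$, each time moving $y_j$ by at most $1/(2n_i)$ so that $\theta_i=\frac14$. Break ties by a fixed rule, and call the final value $y_j^*$.

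The moves after step $i$ change $\theta_i$ by at most $\frac12\sum_{m\ge1}K^{-m}\le1/K$. The same bound holds for the total change of $\theta_j$. Thus, at $y_j=y_j^*$,
$$\|\theta_j\|\le1/K,\qquad\|\theta_i-\tfrac14\|\le1/K\quad\text{for all } i\in N(j).\tag{3}$$

The cut $y_j^*$ depends only on the coordinates at distance $1$ or $2$ from $j$. Let $\rho_j=y_j-y_j^*$. By (3), $\|\rho_j-\theta_j(y)\|\le1/K$ for all $j$ and $y$. Call $j$

- *exceptional* if $\|\rho_j\|\le\delta$,
- *first* if $\rho_j\in(\delta,\frac12)$,
- *second* if $\rho_j\in[\frac12,1-\delta)$.

Call $j$ *critical* if $\rho_j$ is within $2\delta$ of $\{0,\frac12\}$. Then (P0) is clear.

For (P1), changing $y_j$ does not move $y_j^*$, and two values of $\rho_j$ with the same state are at distance less than $\frac12-\delta$. Also, every phase $\delta$-antipodal to a point of $(2\delta,\frac12-2\delta)$ lies in $(\frac12+\delta,1-\delta)$.

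For (P2), let $j$ be critical and $i\in N(j)$. Since $n_i$ is even, $\|n_i\rho_j\|\le2\delta n_i\le1/K$. By (3), $\|\theta_i(y)-\frac14\|\le2/K$. So $\|\rho_i-\frac14\|\le3/K$, and $\rho_i\in[\frac1{16},\frac7{16}]$.

For (P3), let $\xi_j$ be "first" exactly when $\theta_j\in[0,\frac12)$. Adding $\frac12$ to $y_j$ preserves the law of $y$, flips $\xi_j$, and fixes every other $\theta_i$. So the coins are independent and fair. The state of $j$ equals $\xi_j$ unless $\theta_j$ is within $2/K$ of $\{0,\frac12\}$. The law of $\theta_j$ is invariant under adding $1/K$, so this has probability at most $10/K$. ∎

## 7 Hardness results

**Theorem 7.1** (Hardness of models, exact colorings). *For every model $M$, every $\varepsilon>0$ and every integer $C\ge1$, it is NP-hard to distinguish the following cases for an $\varepsilon$-one-sided expander.*

- *YES: there is a proper $k$-coloring of all vertices under which the colors on a random edge are within total variation distance $\varepsilon$ of the law $(\pi_aM_{ab})_{a,b}$.*
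- *NO: any $C$ independent sets cover at most a $p(M)+\varepsilon$ fraction of the vertices.*

Since $\pi$ is positive, this implies Theorem 1.1.

**Theorem 7.2** (Hardness with a constant spectral gap). *For every $\varepsilon>0$, it is NP-hard to decide whether a $(\frac{\sqrt3}2+\varepsilon)$-one-sided expander is 3-colorable or has no independent set of density $\varepsilon$.*

Both reductions start from the following problem.

**Lemma 7.3** (Source problem). *For all $\delta,\eta>0$ and even $K$, it is NP-hard to distinguish the following cases for a regular multigraph on at least $K$ vertices.*

- *YES: there is a $\delta$-circular coloring whose value at a uniform vertex has a law invariant under adding $1/K$.*
- *NO: every independent set has density at most $\eta$.*

*Proof.* Take a graph from Theorem A.1, with vertex set $V$ and all degrees less than $\Delta$. Put a copy of it on $V\times\{\sigma\}$ for each $\sigma\in\mathbb Z/K\mathbb Z$. Join $(x,\sigma)$ to $(x,\sigma+K/2)$ by $\Delta-\deg(x)$ parallel edges. A $\delta$-circular coloring $\chi$ extends as $\chi(x)+\sigma/K$. The bound on independent sets holds in each copy. ∎

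*Proof of Theorem 7.1.* We prove the theorem with errors $O(C\varepsilon)$, which suffices.

**Types.** The ratio $M_{ab}/\pi_b$ is symmetric in $a,b$ and depends on $a$ only through its group. So it equals a number $W_{ij}$ determined by the groups of $a$ and $b$. The zero diagonal gives $W_{ii}=0$, and hence there are at least two groups.

In group $i$, set aside mass $p_i$ of color $a_i^*$ as a *frozen type* with *first color* $a_i^*$. No color has more than half of the remaining mass of the group. Lay this mass out on a circle, one arc per color, and pair antipodal points. This splits it into *free types*, which are pairs of distinct colors of $S_i$. Each color of a pair supplies half of the pair's mass. Discard types of mass zero, and let $q_\sigma$ be the mass of type $\sigma$.

If $|S_i|\ge2$, pick a *spare color* $s_i\in S_i\setminus\{a_i^*\}$. Order each pair as (first color, second color) so that $s_i$ is never first. If $|S_i|=1$, put $s_i=a_i^*$. Such a singleton group has only its frozen type.

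**The host.** Consider the symmetric law $q_\sigma q_{\sigma'}W_{i(\sigma)i(\sigma')}$ on pairs of types, where $i(\sigma)$ is the group of $\sigma$. Its Markov chain has the same nonzero eigenvalues as $M$, since both have those of the matrix $(W_{ij}\pi(S_j))_{i,j}$.

Approximate this law by a symmetric rational law $n_{\sigma\sigma'}/n$ with the same support. Choose it within $\varepsilon$ in total variation, and so close that its chain has second eigenvalue at most $\varepsilon$. Take $n_\sigma=\sum_{\sigma'}n_{\sigma\sigma'}$ points of each type $\sigma$. Join points of types $\sigma,\sigma'$ with weight $n_{\sigma\sigma'}/(n_\sigma n_{\sigma'})$. This gives a symmetric stochastic matrix $\Gamma_0$ with $\lambda_2(\Gamma_0)\le\varepsilon$.

Let $\Gamma$ be the tensor product of $\Gamma_0$ with the walk on a large constant-degree graph whose nontrivial eigenvalues lie in $[-\varepsilon,\varepsilon]$. Vertices inherit their types from $\Gamma_0$. Then $\lambda_2(\Gamma)\le\varepsilon$, and adjacent vertices lie in different groups. Each vertex has at most $D$ neighbors, where $D$ does not depend on the size of the second factor.

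Take $J=X$ and $j_v=v$, and let $B_v$ be the ball of radius $5$ around $v$. For a large enough second factor, the host is $\varepsilon$-spread. Its frozen fraction is at most $p(M)+\varepsilon$.

**The rule.** Apply Lemma 6.1 with $N(v)$ the set of other vertices within distance $2$ of $v$ in $\Gamma$, and with an even $K\ge\max\{16,\varepsilon^{-2},20(D+1)/\varepsilon\}$. For each group $i$, fix a different group $i'$. Call a vertex *special* if it is free and exceptional. Color in two steps.

1. A frozen vertex gets its first color. A free vertex in group $i$ gets its first color, its second color, or $s_{i'}$, according to whether its state is first, second, or exceptional.
2. If $v$ is special in group $i$ and $|S_{i'}|=1$, every neighbor of $v$ in group $i'$ is recolored $s_i$.

By (P2), a vertex has at most one special neighbor, so step 2 is well defined. By (P0), the color of $v$ depends only on $B_v$.

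Only frozen vertices are recolored, so (P1) gives (L2). A frozen vertex in group $i$ has either its first color or the spare color of a group with at least two colors. So it never has color $a_{i'}^*$, which gives (L3).

For (L1), consider adjacent vertices $u,w$. Up to symmetry there are three cases.

- *The vertex $u$ is special, in group $i$.* By (P2), $w$ gets its first color in step 1. If that color is $s_{i'}$, then $S_{i'}$ is a singleton and $w$ is recolored. So $w$ ends with $s_i$ or with a first color other than $s_{i'}$. Either way it differs from $u$.
- *Neither is special, and $w$ is recolored $s_i$ because of $v$.* Then $u\in N(v)$, so $u$ gets its first color in step 1. This is not $s_i$, as $|S_i|\ge2$. If $u$ were also recolored $s_i$, both $u$ and $w$ would lie in group $i'$, which is impossible.
- *Neither is special or recolored.* Each has a color from its own group, and the groups differ.

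**The reduction.** Apply Lemma 5.3 to the instances of Lemma 7.3, with $\delta=K^{-|J|-2}$ and $\eta=\varepsilon$. The output is a $3\varepsilon$-one-sided expander. In the NO case, $C$ independent sets cover at most a $p(M)+O(C\varepsilon)$ fraction of it.

In the YES case it is properly $k$-colorable. Fix an edge of $\Gamma$. By (P3), except with probability $20(D+1)/K\le\varepsilon$, both ends and all their neighbors have states equal to their coins. In that event neither end is special or recolored, and each free end picks a color from its pair by an independent fair coin.

Under the exact law on pairs of types, this procedure gives colors $a\in S_i$ and $b\in S_j$ with probability $\pi_a\pi_bW_{ij}=\pi_aM_{ab}$. So the colors on a random edge are within $O(\varepsilon)$ of the required law. ∎

*Proof of Corollary 1.2.* For $\gamma\in(0,1)$, let $M_\gamma$ have rows $(0,\gamma,1-\gamma)$, $(1,0,0)$, $(1,0,0)$. Its eigenvalues are $1,0,-1$, and $\pi=(\frac12,\frac\gamma2,\frac{1-\gamma}2)$.

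Item 1 follows from $p(M_{1/2})=\frac12$. For item 2, use the random walk on $K_{2,2}$, which has $p=0$.

For item 3, note that $p(M_{1/3})=\frac23$. Take two disjoint copies of the instance for $M_{1/3}$, and exchange colors $1$ and $2$ in one of them. For three eigenvalues, take three copies of the instance for $M_{1/2}$, with colors rotated cyclically. ∎

*Proof of Theorem 7.2.* **The host.** Take a large $D$-regular bipartite graph on a vertex set $J$, with $D$ even and second eigenvalue at most $\varepsilon$. The double cover of a two-sided expander will do. Replace each edge $uu'$, with $u$ on the left, by a path $u,w,w',u'$.

Let $f$ be an eigenfunction of the random walk on the new graph, with eigenvalue $\mu\in(\frac12,1)$. On each path,
$$f(w)=\frac{2\mu f(u)+f(u')}{4\mu^2-1},$$
and symmetrically for $w'$. Hence $f|_J$ is a nonzero eigenfunction of the original graph with eigenvalue $4\mu^3-3\mu<1$. So $4\mu^3-3\mu\le\varepsilon$, and $\mu\le\frac{\sqrt3}2+\varepsilon$.

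Split each vertex of $J$ into $D/2$ twins that share its incoming probability equally. This adds only zero eigenvalues and gives a symmetric stochastic matrix $\Gamma$.

All vertices are free. The own coordinate of $w$ and of the twins of $u$ is $u$. That of $w'$ and of the twins of $u'$ is $u'$. The view of a vertex is the ball of radius $3$ around its own coordinate in the original graph. For large $J$, the host is $\varepsilon$-spread.

**The rule.** Apply Lemma 6.1 to the original graph, with an even $K\ge\max\{16,\varepsilon^{-2}\}$. In the states first, second and exceptional, a left vertex gets colors $2,3,1$ and a right vertex gets $3,2,1$. Twins share their color.

Give $w$ the color $c_u-1$ and $w'$ the color $c_{u'}+1$, modulo $3$. These coincide only if $(c_u,c_{u'})$ is $(1,2)$, $(3,1)$ or $(2,3)$. The first two cases are excluded by (P2). In the third, $u$ and $u'$ are both first, $w$ and $w'$ both have color $1$, and at most one of $u,u'$ is critical. If $u$ is not critical, recolor $w$ with $3$. Otherwise recolor $w'$ with $2$. Now (L1) holds.

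Before recoloring, each color is an injective function of the state of the own coordinate, so (L2) holds by (P1). Suppose $w$ is recolored at $y$. Then $u$ is first and not critical, so it is second at every $y'$ as in (L2). There $w$ has color $2\ne3$. In the same way, a recolored $w'$ has color $2$ at $y$ and color $3$ at $y'$.

Lemmas 5.3 and 7.3, with $\varphi=0$, $C=1$ and $\eta=\varepsilon$, now give the theorem after rescaling $\varepsilon$. ∎

## A Proof of hardness for circular colorings

**Theorem A.1.** *For all $\delta,\eta>0$, it is NP-hard to distinguish graphs with a $\delta$-circular coloring from graphs whose independent sets all have density at most $\eta$.*

The construction and the method of proof in this appendix are due to [OAI26a], where $\delta=\frac18$. The theorem stated there does not cover smaller $\delta$, so we give the argument in full, with a shortened alignment step. We may assume that $\delta,\eta<\frac14$ are rational.

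**Fact A.2** (Label Cover [ALMSS98, Raz98]). *For every $\sigma>0$ there are alphabets $\Sigma_L,\Sigma_R$ for which the following is NP-hard. Given a list of tests $e=(u_e,v_e,\pi_e)$, with $u_e\in U$, $v_e\in V$ and $\pi_e:\Sigma_L\to\Sigma_R$, decide whether some labeling $\Lambda$ has $\pi_e(\Lambda(u_e))=\Lambda(v_e)$ for all tests, or every labeling satisfies at most a $\sigma$ fraction of them.*

Let $Z_P=\{0,\frac1P,\dots,\frac{P-1}P\}$. Products carry the sup metric and the uniform measure.

**Fact A.3** (Juntas [Aus16, Theorem 1.1]). *For all $L,\varepsilon>0$ there is $\kappa(L,\varepsilon)\ge1$ such that the following holds for all $N$ and all $P\ge2L/\varepsilon$. Every $L$-Lipschitz $f:Z_P^N\to[-1,1]$ satisfies $\|f-\mathbb E[f\mid x_S]\|_2\le\varepsilon$ for some $S$ with $|S|\le\kappa(L,\varepsilon)$.*

Austin proves this on $[0,1]^N$ in the $L^1$ norm, which for bounded functions gives $L^2$. For the grid, apply his theorem with error $\varepsilon/2$ to a Lipschitz extension of $f$. Rounding to the grid changes values by at most $L/P$.

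**Lemma A.4** (Indistinguishable subsequences). *For all $\ell$ and $\varepsilon>0$, there are $r$ and a rational distribution on sequences $w_1<\dots<w_\ell$ in $[r]$ such that $w_S$ and $w_{S'}$ are within total variation distance $\varepsilon$ whenever $|S|=|S'|$.*

*Proof.* The sum of these distances is the maximum of $\sum_{S,S'}\mathbb E[f_{S,S'}(w_S)-f_{S,S'}(w_{S'})]$ over families of $[0,1]$-valued functions $f_{S,S'}$. Take $r$ large. By Ramsey's theorem, for each family there is an $\ell$-set on whose subsets every $f_{S,S'}$ varies by at most $4^{-\ell}\varepsilon/2$. By the minimax theorem, one distribution makes the maximum at most $\varepsilon/2$. Perturb it to be rational. ∎

*Proof of Theorem A.1.* **Constants.** Put $L=2/\delta$ and $\varepsilon=\eta/6$. Choose the following in order.

1. Let $\gamma=\varepsilon/\sqrt{\kappa(L,\varepsilon)}$, an integer $m\ge2L/\gamma$, and $\zeta=\varepsilon/\kappa(L,\gamma/2)$.
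2. Give $\{0,\dots,m\}$ the law with weights proportional to $\zeta^t$. Choose $s$ so that $s$ independent samples all miss $m$ with probability at most $\varepsilon$.
3. Let $d=(m+1)^s\kappa(sL,\gamma\sqrt\varepsilon)$. Take $r$ and $w$ from Lemma A.4 with length $2s-1$ and error $\varepsilon/(2^ssd)$.
4. Take an even $P$ large enough for each use of Fact A.3 below, and Label Cover soundness $\sigma=\varepsilon/(4^rd^2)$.

**The graph.** Layer $i\in[r]$ has questions $V^{i-1}\times U^{r-i}$ and answers $M_i=\Sigma_R^{i-1}\times\Sigma_L^{r-i}$. A *chain* is a sequence of tests $e_h=(u_h,v_h,\pi_h)$ for $h<r$. It determines questions $q_i=(v_1,\dots,v_{i-1},u_i,\dots,u_{r-1})$. For $i\le j$ it also determines a map $\pi_{ij}:M_i\to M_j$, which applies $\pi_h$ in the positions $i\le h<j$.

A *point* is a pair $(q,z)$, where $q$ is a question in some layer $i$ and $z:M_i\to\frac1{mP}\mathbb Z/\mathbb Z$. Link $(q,z)$ to $(q,z')$ with length $\max_a\|z(a)-z'(a)\|$. For each chain, link $(q_j,z)$ to $(q_i,z\circ\pi_{ij})$ with length $0$. Let $\operatorname{dist}$ be the shortest-path distance. The involution $T(q,z)=(q,z+\frac12)$ preserves it.

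If some point has $\operatorname{dist}(x,Tx)\le\delta$, output a clique on $\lceil1/\eta\rceil$ vertices. Otherwise consider the following experiment. Sample a uniform chain and, independently, $w$. Let $B=\{w_1,w_3,\dots,w_{2s-1}\}$. For $j\in B$, independently sample $t_j$ from the law in step 2 and a uniform $z_j\in Z_P^{M_j}$. The outcome has the location
$$x(t,z)=\Big(q_1,\ \sum_{j\in B}\frac{t_j}m\,z_j\circ\pi_{1j}\Big).$$
The vertices are the outcomes, repeated in proportion to their probabilities. Two vertices with locations $x,x'$ are adjacent if $\operatorname{dist}(x,Tx')\le\delta$. All this takes polynomial time.

**Completeness.** Given a labeling that satisfies all tests, map $(q,z)$ to the value of $z$ at the answer assigned to $q$. This map is 1-Lipschitz for $\operatorname{dist}$, and it turns $T$ into addition of $\frac12$. So the clique is not output, and the map gives a $\delta$-circular coloring.

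**Soundness.** The clique satisfies the required bound, so assume it is not output. Let $\mathcal I$ be the set of locations of an independent set. Then $\operatorname{dist}(\mathcal I,T\mathcal I)>\delta$. Define
$$F(x)=\big(1-\operatorname{dist}(x,\mathcal I)/\delta\big)_+-\big(1-\operatorname{dist}(Tx,\mathcal I)/\delta\big)_+ .$$
This function is $L$-Lipschitz, takes values in $[-1,1]$, satisfies $F\circ T=-F$, and equals $1$ on $\mathcal I$. It suffices to show $\mathbb E\,F(x(t,z))^2\le6\varepsilon$.

*Lists.* Fix a chain and a nonempty $I\subseteq[r]$ with $|I|\le s$. For each $t\in\{1,\dots,m\}^I$, the function
$$(z_j)_{j\in I}\ \mapsto\ F\Big(q_{\min I},\ \sum_{j\in I}\frac{t_j}m\,z_j\circ\pi_{\min I,j}\Big)$$
is $sL$-Lipschitz. By the links of length zero, it equals $F(x(t,z))$ when $I\subseteq B$ is the support of $t$. Approximate it within $\gamma\sqrt\varepsilon$ by a junta from Fact A.3, chosen by a fixed rule. Let $A_I\subseteq M_r$ be the set of all $\pi_{jr}(a)$ such that some $t$ uses the coordinate $z_j(a)$. Then $|A_I|\le d$.

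Suppose $h=\max I<\min I'$, and condition on all tests except $e_h$. The functions for $I$ then depend only on $u_h$, and those for $I'$ only on $v_h$. The entries in position $h$ of the junta coordinates give at most $d$ labels for $u_h$ and at most $d$ labels for $v_h$. If $A_I\cap A_{I'}\ne\emptyset$, then $\pi_h$ maps one of the former to one of the latter. Picking labels at random from these lists shows that this has probability at most $d^2\sigma$.

So, except with probability $\varepsilon$ over the chain, $A_I\cap A_{I'}=\emptyset$ whenever $\max I<\min I'$. Fix such a chain.

*Owners.* For a listed answer $a$, let $c(a)=\max\{\min I:a\in A_I\}$. Then $\min I\le c(a)\le\max I$ whenever $a\in A_I$. Define the *owner* of $a$ by
$$o(a)=w_{2h-1}\quad\text{if}\quad w_{2h-2}<c(a)\le w_{2h},$$
with $w_0=-\infty$ and $w_{2s}=\infty$. Unlisted answers get owner $w_1$. We claim that, except with probability $\varepsilon$ over $w$,
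$$o(A_I)\subseteq I\quad\text{for all nonempty } I\subseteq B.\tag{4}$$

Fix a nonempty set $S$ of odd indices, a position in the list $A_{w_S}$, and $h$ with $2h-1\notin S$. Let $a$ be the answer in that position, if there is one. For $h\in\{1,s\}$, the bounds on $c(a)$ rule out $o(a)=w_{2h-1}$.

For other $h$, the event $c(a)\le w_{2h-2}$ is a function of $w_{S\cup\{2h-2\}}$. The event $c(a)\le w_{2h}$ is the same function of $w_{S\cup\{2h\}}$. The first event implies the second, and $o(a)=w_{2h-1}$ is their difference. By Lemma A.4 it has probability at most $\varepsilon/(2^ssd)$. A union bound proves the claim. Fix $w$ satisfying (4).

*Rotations.* For $\theta\in Z_P^B$, let $g_{t,z}(\theta)$ be the value of $F$ after adding $\theta\circ o\circ\pi_{1r}$ to the phases of $x(t,z)$. This function is $L$-Lipschitz. It has mean zero, since adding $\frac12$ to all of $\theta$ negates it.

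Let $\operatorname{Inf}_j(g)=\|g-\mathbb E_{\theta_j}g\|_2$. Fact A.3 gives two bounds for $g=g_{t,z}$:

- At most $\kappa(L,\gamma/2)$ indices have $\operatorname{Inf}_j>\gamma/2$, because these indices must belong to the junta.
- If all $\operatorname{Inf}_j\le\gamma$, then $\|g\|_2^2\le\varepsilon^2+\kappa(L,\varepsilon)\gamma^2\le\varepsilon$, by the Efron–Stein inequality.

Lowering a positive $t_j$ by one changes $g_{t,z}$ pointwise by at most $L/m\le\gamma/2$. It also multiplies the probability of $t$ by $1/\zeta$. Hence
$$\Pr[\exists j:\ t_j>0,\ \operatorname{Inf}_j>\gamma]\ \le\ \zeta\sum_j\Pr[\operatorname{Inf}_j>\gamma/2]\ \le\ \varepsilon .$$

Except with probability $\varepsilon$, some $t_i$ equals $m$. Fix such a $t$, with support $I$. The rotation then amounts to adding $\theta\circ o\circ\pi_{ir}$ to $z_i$ modulo $1$, which preserves the law of $z$. Therefore
$$\mathbb E_zF(x(t,z))^2=\mathbb E_z\|g_{t,z}\|_2^2 .$$
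By (4), the junta for $(I,t)$, evaluated at the rotated $z$, depends on $\theta$ only through $(\theta_j)_{j\in I}$. Its mean squared distance from $g_{t,z}$ is at most $\gamma^2\varepsilon$. By Markov's inequality, the probability over $z$ that some $j\notin I$ has $\operatorname{Inf}_j>\gamma$ is at most $\varepsilon$.

We have excluded five events, each of probability at most $\varepsilon$. Outside them, $\|g_{t,z}\|_2^2\le\varepsilon$. Hence $\mathbb EF^2\le6\varepsilon=\eta$. ∎
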